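\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{note}{Remark}
\newcommand{\Prb}{{\sf P}}
\newcommand{\E}{{\sf E}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{{\rm Po}}

\begin{document}
\title{On the threshold for $r$-colorability of random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We locate the threshold for $r$-colorability of the random hypergraph $H(n,k,p)$, $p=cn/\binom nk$, where $k$ and $r$ may depend on $n$. If $k\ge k_0(\delta)$, $r\ge2$ and $r^{k-1}\le n^{1-\delta}$, then the threshold lies at
$$
c=\Big(r^{k-1}-\frac12\Big)\ln r-\frac{r-1}{2r},
$$
up to an additive error $r^{-\delta(k-1)/20}$. The result is new even when $k$ and $r$ are fixed, and even for $r=2$. We also find the first-order asymptotics of the threshold for all $k\ge3$ and $r\ge2$ with $k+r\to\infty$, provided that $r$ divides $n$ or $n\gg kr$.

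\medskip
\noindent\textbf{Keywords:} \emph{random hypergraph, colorings of hypergraphs, sharp threshold, second moment method}.
\end{abstract}

\section{Introduction and history of the problem}

How many random edges does it take to destroy all proper $r$-colorings of a $k$-uniform hypergraph? We study this question without assuming that $k$ and $r$ are constant.

\subsection{Main definitions}

An \emph{$r$-coloring} of a hypergraph is a map from its vertices to $[r]=\{1,\dots,r\}$. It is \emph{proper} if no edge is monochromatic, and \emph{balanced} if all $r$ color classes have the same size. A hypergraph with a proper $r$-coloring is \emph{$r$-colorable}; the least such $r$ is its \emph{chromatic number} $\chi$.

The \emph{random hypergraph} $H(n,k,p)$ has vertex set $[n]$, and the $k$-subsets of $[n]$ are its edges independently with probability $p$. We write
$$
p=cn\Big/\binom nk,
$$
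so that $cn$ is the expected number of edges. All of $k,r,p$ may depend on $n$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to 1 as $n\to\infty$.

\subsection{Previous results}

For growing parameters, Kupavskii and Shabanov obtained the following bound by random recoloring.

\begin{theorem}\label{t:kupsh}{\rm (A. Kupavskii, D. Shabanov, \cite{KupSh})}
Fix $\delta\in(0,1)$ and put $\varphi(k)=4\lfloor\sqrt{\ln k/\ln(2\ln k)}\rfloor^{-1}$. If $k\ge k_0(\delta)$, $6k^{\varphi(k)}\ln n\le r^{k-1}<n^{(1-\delta)/2}$ and $c\le\frac12r^{k-1}k^{-1-\varphi(k)}$, then $H(n,k,p)$ is w.h.p. $r$-colorable.
\end{theorem}

The first moment upper bound is about $r^{k-1}\ln r$, which leaves a gap of order $k^{1+\varphi(k)}\ln r$. Duraj, Kozik and Shabanov \cite{DKS} showed that the first moment bound is asymptotically tight if $r=2$, $n/k\to\infty$ and $\ln n=o(k)$. For fixed $k$ and growing $r$ its tightness follows from the next theorem.

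\begin{theorem}\label{t:ks}{\rm (M. Krivelevich, B. Sudakov, \cite{KS})}
If $k\ge3$ is fixed, $p\to0$ and $d=(k-1)\binom{n-1}{k-1}p\to\infty$, then w.h.p. $\chi(H(n,k,p))=(1+o(1))\big(d/(k\ln d)\big)^{1/(k-1)}$.
\end{theorem}

More is known when both $k\ge3$ and $r\ge2$ are fixed. Hatami and Molloy \cite{HM} proved that the threshold is then \emph{sharp}: there is a sequence $c_n$ such that, for every $\eps>0$, the hypergraph is w.h.p. $r$-colorable if $c\le(1-\eps)c_n$ and w.h.p. not $r$-colorable if $c\ge(1+\eps)c_n$. The first moment gives the upper bound $(r^{k-1}-\frac12)\ln r$. After the work of Achlioptas and Moore \cite{AM} and of Dyer, Frieze and Greenhill \cite{DFG}, the best lower bounds have the form
$$
\Big(r^{k-1}-\frac12\Big)\ln r-a-o(1),
$$
where
\begin{itemize}
\item $a=(r-1)/r$ for $k\ge4$ and large $k+r$ (Shabanov \cite{Sh});
\item $a=\ln2$ for $r$ large in terms of $k$ (Ayre, Coja-Oghlan and Greenhill \cite{ACG});
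\item $a=\frac12\ln2$ for $r=2$ and large $k$ (Coja-Oghlan and Zdeborov\'a \cite{CZ}).
\end{itemize}
The last two values correspond to the condensation transition; see \cite{GDSZ} for the predictions of statistical physics. For the related problem of random NAE-$k$-SAT, Coja-Oghlan and Panagiotou \cite{CP} went past condensation and found the threshold $(2^{k-1}-\frac12)\ln2-\frac14+o_k(1)$. Recently Zakharov \cite{Zak} proved that $c_n$ converges for $r=2$ and that this expression is an upper bound for its limit. The matching lower bound was left open there.

\section{New results}

\subsection{Main result}

Put
$$
c^*=\Big(r^{k-1}-\frac12\Big)\ln r-\frac{r-1}{2r}.
$$

\begin{theorem}\label{t:main}
For every $\delta\in(0,1)$ there is $k_0(\delta)$ with the following property. Let $k=k(n)$ and $r=r(n)$ satisfy
\begin{equation}\label{cond}
k\ge k_0(\delta),\qquad r\ge2,\qquad r^{k-1}\le n^{1-\delta},
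\end{equation}
and let $\eta=r^{-\delta(k-1)/20}$. Then
$$
\Prb\big(H(n,k,p)\text{ is $r$-colorable}\big)\to
\begin{cases}1,&\text{if }c\le c^*-\eta,\\ 0,&\text{if }c\ge c^*+\eta.\end{cases}
$$
\end{theorem}

In the range of Theorem \ref{t:kupsh} we have $\eta\to0$, so the multiplicative gap $k^{1+\varphi(k)}\ln r$ becomes an additive error $o(1)$. The lower restriction on $r^{k-1}$ disappears, and the upper one is relaxed from $n^{(1-\delta)/2}$ to $n^{1-\delta}$. For fixed parameters with $k$ large, Theorem \ref{t:main} improves all three lower bounds above to the optimal value $a=(r-1)/(2r)$. For $r=2$ it closes the gap left in \cite{Zak}.

The range is close to the widest possible. If $c\gg n$ and $p\le1/2$, the number of edges has standard deviation much larger than $n$. Changing $c$ by 1 then changes the law of $H(n,k,p)$ by $o(1)$ in total variation.

\subsection{The threshold for arbitrary parameters}

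Without the restriction (\ref{cond}) we can still find the main term.

\begin{theorem}\label{t:all}
Let $k\ge3$, $r\ge2$, $n\ge kr$ and $k+r\to\infty$, and fix $\eps>0$. Put
$$
\lambda=-\ln(1-p),\qquad \Lambda(s)=(s-1)\ln r\Big/\binom sk .
$$
If $\lambda\le(1-\eps)\Lambda(\lceil n/r\rceil)$, then $H(n,k,p)$ is w.h.p. $r$-colorable. If $\lambda\ge(1+\eps)\Lambda(\lfloor n/r\rfloor)$, then w.h.p. it is not.
\end{theorem}

The two values of $\Lambda$ are asymptotically equal if $r$ divides $n$ or $n/(kr)\to\infty$. The new case is $k\to\infty$; for fixed $k$ the statement mostly follows from \cite{KS} and \cite{JKV}.

\begin{note}
Theorem \ref{t:main} does not cover small $k$, and for fixed $k,r$ its error does not shrink with $n$. Theorem \ref{t:all} may leave a gap when $n=O(kr)$ and $r\nmid n$. List colorings, which are also studied in \cite{KupSh}, are not considered here.
\end{note}

\subsection{Two auxiliary theorems}\label{s:aux}

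Throughout, $\mu=r^{1-k}$. By $\tO(x)$ we denote a quantity of absolute value at most $(kr)^Cx$, where $C$ is an absolute constant. For every fixed $\beta>0$ and all large $k$, we have $(kr)^C\le\mu^{-\beta}$ uniformly in $r\ge2$. We use this finitely many times without comment, and these uses determine $k_0(\delta)$.

Note that $\eta=\mu^{\delta/20}$. Condition (\ref{cond}) gives $k\le1+\log_2n$ and $n\mu^{1+\delta/2}\ge n^{\delta/2}$. It also implies
\begin{equation}\label{small}
1/(n\mu)\le\mu^{\delta},\qquad \tO(\ln n)=o(n\mu\eta^2).
\end{equation}
The value $c^*$ enters through the expansion
\begin{equation}\label{cstar}
\ln r+c\ln(1-\mu)-\frac{r-1}{2r}\,\mu=(c^*-c)\mu+\tO(\mu^2)\qquad(|c-c^*|\le1).
\end{equation}

We use two more models, in which repeated edges are allowed.
\begin{itemize}
\item Let each $k$-subset of $[n]$ arrive by an independent Poisson process of rate $1/\binom nk$, and let $H_t$ consist of the arrivals up to time $t$. It has $\Po(t)$ independent uniform edges. Ignoring repetitions, it is $H(n,k,p)$ with $p=1-\exp(-t/\binom nk)$.
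\item The edges of $\Gamma_m$ are $m$ independent uniform tuples from $[n]^k$. Extending the set of entries of each tuple to a $k$-set at random produces $m$ independent uniform $k$-sets. An extension can be monochromatic only if its tuple is.
\end{itemize}
Let $\kappa(F)$ be the least number of monochromatic edges in an $r$-coloring of $F$.

The first auxiliary theorem gives colorability with a probability that may be exponentially small, but at a very small rate.

\begin{theorem}\label{t:second}
Assume (\ref{cond}), let $r$ divide $n$, and put $m=\lfloor(c^*-\eta/4)n\rfloor$. Then $\Gamma_m$ has a balanced proper $r$-coloring with probability at least
$$
(1-o(1))\exp(-\tO({\cal E})),\qquad\text{where }\ {\cal E}=n\mu^{2.3}+\mu^{1/2}\ln n .
$$
\end{theorem}

The second one says that $H_t$ spends little time being almost, but not exactly, colorable.

\begin{theorem}\label{t:del}
Let $n$ be sufficiently large, $r\ge2$, $14\le k\le\sqrt n$, $1\le d\le\sqrt n$ and $M=dn/k$. For every integer $1\le J\le M$,
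$$
\int_0^M\Prb\big(1\le\kappa(H_t)\le J\big)\,dt\le320\,k^4\,d^{1+1/(k-3)}\,J\,(M/J)^{6/(k-2)} .
$$
\end{theorem}

Several ideas come from earlier work. The proof of Theorem \ref{t:second} counts clusters of solutions instead of solutions, as in \cite{CP}, and treats overlap matrices row by row, as in \cite{AN}. Deletion estimates in the spirit of Theorem \ref{t:del} were proved for random $k$-SAT in \cite{OAI,Pan}; see also \cite{Car}. The argument of \cite{OAI} uses the independence of the two signs of a variable, which is not available for colorings. Our equivalence classes of vertices, and the replacement of a vertex by shortened edges, appear in \cite{Zak}. The new step is the contraction in Lemma \ref{l:pairs}, which makes the bound almost linear in $d$. The upper bound in Theorem \ref{t:main} uses the local extremum method of \cite{KKKS}.

In the next subsection we derive Theorem \ref{t:main}. Theorems \ref{t:second}, \ref{t:del} and \ref{t:all} are proved in Sections 3, 4 and 5.

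\subsection{Proof of Theorem \ref{t:main}}

\textbf{Lower bound.} We first take $c=c^*-0.9\eta$. Add fewer than $r$ vertices to make $n$ divisible by $r$, keeping $p$. This increases $c$ by $\tO(1/(n\mu))=\tO(\mu^\delta)$. Since also $p\le n^{-2}$, it suffices to color $H_{t_0}$, where $r\mid n$ and $t_0=(c^*-3\eta/4)n$.

Put $M=(c^*-\eta/2)n$, and take $m$ from Theorem \ref{t:second}. By Chebyshev's inequality and (\ref{small}), w.h.p. $H_M$ has at most $m$ edges. Let $\kappa'$ be the least number of monochromatic edges of $\Gamma_m$ in a balanced coloring. We may couple the models so that w.h.p. $\kappa(H_M)\le\kappa'$.

If $\mu\le n^{-0.45}$, then $\tO({\cal E})=o(1)$. In this case Theorem \ref{t:second} gives $\kappa'=0$ w.h.p., as required.

Now let $\mu>n^{-0.45}$. Then $\ln n\le n\mu^{2.2}$, so $\Prb(\kappa'=0)\ge\exp(-\tO(n\mu^{2.2}))$. We use the following inequality from \cite{BLM}. Let $X$ be a function of independent variables, and let $X^{(i)}$ be its value after the $i$-th variable is resampled. If the conditional expectation of $\sum_i(X^{(i)}-X)_+^2$ given the original variables is always at most $v$, then
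$$
\Prb(X\le\E X-x)\le e^{-x^2/(4v)}\qquad(x>0).
$$
Resampling an edge increases $\kappa'$ by at most 1. An increase requires the new edge to be monochromatic in a fixed optimal balanced coloring, which has probability $\mu$. So we may take $v=m\mu\le n\ln r$ and $x=\E\kappa'$. This gives
$$
\E\kappa'=\tO(n\mu^{1.1}).
$$

Apply Theorem \ref{t:del} with $J=\lceil n\mu^{1.08}\rceil$ and $d=kM/n=\tO(1/\mu)\le\sqrt n$. Since $d$ and $M/J$ are at most $r^{3k}$, the resulting bound is $\tO(n\mu^{0.08})$. If $\kappa(H_{t_0})\ge1$ and $\kappa(H_M)\le J$, then $1\le\kappa(H_t)\le J$ for all $t\in[t_0,M]$. By Markov's inequality and $\eta\ge\mu^{0.05}$,
$$
\Prb\big(\kappa(H_{t_0})\ge1\big)\le o(1)+\frac{\E\kappa'}{J}+\frac{\tO(n\mu^{0.08})}{\eta n/4}\le\mu^{0.01}+o(1).
$$

Passing to subsequences, we may assume that either $\mu\to0$ or $k$ and $r$ are constant. In the first case we are done. In the second, $H(n,k,p)$ is $r$-colorable with probability at least $1/2$ at $c=c^*-0.9\eta$. The sharpness of the threshold \cite{HM} then gives colorability w.h.p. at $c=c^*-\eta$.

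\medskip
\textbf{Upper bound.} Let $c=c^*+\eta$. We may assume that $H(n,k,p)$ contains all edges of $H_{cn}$. By (\ref{small}), w.h.p. there are at least $m=\lceil(c^*+\eta/2)n\rceil$ of them. So consider $m$ independent uniform $k$-sets.

If a proper coloring exists, choose one, $\sigma$, with the least $\sum_v\sigma(v)$. It is \emph{locally minimal}: for every vertex $v$ and every color $j<\sigma(v)$, some edge consists of $v$ and $k-1$ vertices of color $j$. We bound the expected number of proper locally minimal colorings.

Let $\sigma$ have class sizes $n_1,\dots,n_r$. By convexity, a random edge is monochromatic with probability
$$
\pi\ge\sum_i\big((n_i-k)_+/n\big)^k\ge\mu(1-k^2r/n).
$$
So $\sigma$ is proper with probability at most $(1-\mu)^me^{\tO(1)}$. By Hoeffding's inequality, at most $2r\exp(-2n\mu^{1/2})\,r^n$ colorings have $|n_i/n-1/r|>\mu^{1/4}$ for some $i$. As $r^n(1-\mu)^m=e^{\tO(n\mu)}$ by (\ref{cstar}), these colorings contribute $o(1)$.

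For any other $\sigma$ we have $\pi=O(\mu)$. Local minimality requires an edge in each of
$$
\sum_i(i-1)n_i=\tfrac12n(r-1)\big(1+\tO(\mu^{1/4})\big)
$$
pairwise disjoint families of $k$-sets. Condition on $\sigma$ being proper, so that the edges are independent uniform non-monochromatic sets. Replace their number by $\Po(m)$. The event is increasing and $\Prb(\Po(m)\ge m)\ge1/2$, so this costs a factor of at most 2. The families now receive independent Poisson numbers of edges, with means
$$
\frac{m\binom{n_j}{k-1}}{(1-\pi)\binom nk}\le k\ln r+\tO(\mu^{1/4}).
$$
Hence the conditional probability of local minimality is at most $2\exp\big(-\frac{r-1}{2r}n\mu+\tO(n\mu^{5/4})\big)$. By (\ref{cstar}) and (\ref{small}), the expected number of proper locally minimal colorings is at most
$$
o(1)+\exp\big(-n\mu\eta/2+\tO(n\mu^{5/4}+1)\big)=o(1).
$$
Theorem \ref{t:main} follows. \hfill$\Box$

\section{Proof of Theorem \ref{t:second}}

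We apply the second moment method to a weighted count of colorings. Put $c=m/n$ and $s=n/r$. Let $\Sigma$ be the set of balanced colorings; then $|\Sigma|\ge r^n(n+1)^{-r}$.

\subsection{The weights and the first moment}

Take $\sigma\in\Sigma$, a vertex $v$ and a color $j\ne\sigma(v)$. The \emph{block} $B^\sigma_{v,j}$ consists of the $ks^{k-1}$ tuples with $v$ in one position and vertices of color $j$ in all the others. The $n(r-1)$ blocks of $\sigma$ are pairwise disjoint. A set of tuples is \emph{vacant} if it contains no edge of the hypergraph. Let $\phi_\sigma$ be the number of vacant blocks of $\sigma$, and put
$$
Z=\sum_{\sigma\in\Sigma}2^{-\phi_\sigma}I\{\sigma\text{ is proper for }\Gamma_m\}.
$$
Informally, each vacant block allows one vertex to change its color. So $\sigma$ lies in a cluster of about $2^{\phi_\sigma}$ colorings, and $Z$ counts clusters.

Define
$$
b=\frac{ck\mu}{1-\mu},\qquad w=\Big(1-\frac{e^{-b}}2\Big)^{n(r-1)},\qquad Z_0=|\Sigma|(1-\mu)^mw .
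$$
Here $b=k\ln r+\tO(\mu)$ is the expected number of edges in a block, given that $\sigma$ is proper. From (\ref{small}) and (\ref{cstar}) we get
\begin{equation}\label{z0}
e^{-b}=\frac\mu r+\tO(\mu^2),\qquad \ln w=-\frac12n(r-1)e^{-b}+\tO(n\mu^2),\qquad \ln Z_0\ge\frac{n\mu\eta}5 .
\end{equation}
We also need the parameter $\xi=\mu^{1.3}+\mu^{0.4}n^{-1/2}$. Since $m\ge n/(2\mu)$, it satisfies
\begin{equation}\label{xi}
\xi\le2\mu^{0.9},\qquad n\mu\xi\le2{\cal E},\qquad \xi^2m\ge\tfrac12\max(n\mu^{1.6},\mu^{-0.2})\ge\tfrac12n^{1/9}.
\end{equation}

\begin{claim}\label{c:first}
$\E Z\ge(1-o(1))Z_0\,e^{-\tO({\cal E})}$.
\end{claim}

\begin{proof}
Fix $\sigma\in\Sigma$. Let $g(l)$ be the expectation of $2^{-\phi_\sigma}$ when the edges are $l$ independent uniform non-monochromatic tuples. The function $g$ is nondecreasing, and $\E Z=|\Sigma|(1-\mu)^mg(m)$.

Let $L\sim\Po((1-\xi)m)$. With $L$ edges, the block counts are independent Poisson variables with mean $b'=(1-\xi)b$. Thus
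$$
\E g(L)=(1-e^{-b'}/2)^{n(r-1)}=w\,e^{\tO(n\mu\xi)}.
$$
Reweight this probability space by $2^{-\phi_\sigma}/\E g(L)$. The block counts and the number of remaining edges stay independent. Each block count now has mean $b'/(1-e^{-b'}/2)=b'+\tO(\mu)$ and variance at most $2b'$. So $L$ has mean $(1-\xi)m+\tO(n\mu)\le(1-\xi/2)m$ and variance at most $2m$.

By (\ref{xi}) and Chebyshev's inequality, the reweighted probability of $\{L\le m\}$ is $1-o(1)$. This probability is at most $g(m)/\E g(L)$, which proves the claim.
\end{proof}

\subsection{A correlation inequality}

The next lemma is a relative of Janson's inequality.

\begin{lemma}\label{l:cor}
Consider a Poisson process with intensity measure $\nu$ on a finite set. Let $S_1,\dots,S_N$ be subsets such that no point lies in three of them, and let $I_i$ indicate that $S_i$ is vacant. For $0\le\theta\le3/4$,
$$
\E\prod_i(1-\theta I_i)\le\prod_i\big(1-\theta e^{-\nu(S_i)}\big)\cdot\exp\Big(9\sum_{i<j}\nu(S_i\cap S_j)\,e^{-\nu(S_i\cup S_j)}\Big).
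$$
\end{lemma}

\begin{proof}
Write $\nu_i=\nu(S_i)$ and $\nu_{ij}=\nu(S_i\cap S_j)$. For $t\in[0,1]$ take independent variables $X_{ij}=X_{ji}\sim\Po(t\nu_{ij})$ and $X_i\sim\Po(\nu_i-t\sum_{j\ne i}\nu_{ij})$. Let $I_i$ now indicate that $X_i+\sum_{j\ne i}X_{ij}=0$, and put
$$
f(t)=\E\prod_i(1-\theta I_i)=\sum_{A\subseteq[N]}(-\theta)^{|A|}\exp\Big(-\sum_{i\in A}\nu_i+t\sum_{\{i,j\}\subseteq A}\nu_{ij}\Big).
$$
Then $f(1)$ is the left-hand side of the inequality, and $f(0)$ is the product on the right. Differentiating gives
$$
f'(t)=\theta^2\sum_{i<j}\nu_{ij}\,\E\Big[I_iI_j\prod_{l\ne i,j}(1-\theta I_l)\Big].
$$
The function $I_iI_j$ is decreasing in the Poisson variables, and the product is increasing. By Harris's inequality, the expectation is at most $e^{-\nu(S_i\cup S_j)}(1-\theta)^{-2}f(t)$. It remains to integrate $f'/f$ and use $\theta^2/(1-\theta)^2\le9$.
\end{proof}

\subsection{Overlaps of two colorings}\label{s:over}

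This subsection uses only that $r\mid n$ and that $k$ is large. For a probability vector $x=(x_1,\dots,x_r)$ put
$$
D(x)=\sum_jx_j\ln(rx_j),\qquad \Psi(x)=\Big(\sum_jx_j^k-\mu\Big)\ln r,\qquad t(x)=1-\max_jx_j .
$$
Then $0\le\Psi(x)\le\ln r$. By Pinsker's inequality, $D(x)\ge2(x_j-1/r)^2$ for every $j$. Let $h(t)=-t\ln t-(1-t)\ln(1-t)$, and recall that $h(t)\le t\ln(e/t)$.

\begin{lemma}\label{l:rows}
The following statements hold for all large $k$ and all $r\ge2$.
\begin{enumerate}
\item[(a)] If $\max_jx_j\le y$, then $\Psi(x)\le k^2y^{k-1}(\ln r)D(x)$.
\item[(b)] If $t(x)\ge0.1$, then $\Psi(x)\le D(x)/4$.
\item[(c)] If $\mu^{1/4}\le t(x)\le0.1$, then $D(x)-\Psi(x)\ge\mu^{1/4}$.
\item[(d)] If $t(x)\le0.1$, then $D(x)\ge1/4$ and $D(x)-\Psi(x)\ge-\tO(\mu^{1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $D(x)=\sum_jf(x_j)$ and $\Psi(x)=\ln r\sum_jg(x_j)$, where
$$
f(z)=z\ln(rz)-z+1/r,\qquad g(z)=z^k-r^{-k}-k\mu(z-1/r).
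$$
Both functions vanish at $1/r$ together with their derivatives, and $g''(z)\le k^2z^{k-1}f''(z)$. Hence $g\le k^2y^{k-1}f$ on $[0,y]$ whenever $y\ge1/r$. This gives (a), and also (b) when $\ln r\le4$.

Let $\ln r>4$. For $z\le r^{-1/2}$ the same bound gives $g(z)\ln r\le f(z)/4$. For $r^{-1/2}<z\le0.9$ this inequality follows from $f(z)\ge\frac14z\ln r$ and $g(z)\le0.9^{k-1}z$. So (b) holds.

Now let $t=t(x)\le0.1$. Then $D(x)\ge(1-t)\ln r-h(t)\ge1/4$, and
$$
D(x)-\Psi(x)\ge\big(1-t-(1-t)^k-t^k\big)\ln r-h(t).
$$
For $t\ge1/k$ the right-hand side is at least $0.53\ln2-h(0.1)>0.04$. For $t\le1/k$ we have $1-(1-t)^k\ge0.63kt$, so it is at least $t\,(0.6k\ln r-\ln(e/t))$. The last expression is at least $t$ if $t\ge\mu^{1/2}$, and at least $-\tO(\mu^{1/2})$ otherwise. This proves (c) and (d).
\end{proof}

Fix $\sigma\in\Sigma$, and let $\E_\tau$ denote the average over $\tau\in\Sigma$. The \emph{overlap} of $\sigma$ and $\tau$ is the doubly stochastic matrix $\rho_{ij}=|\sigma^{-1}(i)\cap\tau^{-1}(j)|/s$. Let $D$ and $\Psi$ be the averages of $D(x)$ and $\Psi(x)$ over its rows.

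A random tuple is monochromatic in neither coloring with probability
$$
Q=1-2\mu+r^{-k}\sum_{i,j}\rho_{ij}^k\in[1-2\mu,\,1-\mu].
$$
From $\ln(1+z)\le z$ we obtain
\begin{equation}\label{G}
G:=c\ln\frac{Q}{(1-\mu)^2}\le\frac{c\mu}{(1-\mu)^2\ln r}\,\Psi .
\end{equation}
At most $r^ne^{-nD}$ colorings $\tau$ have a given overlap, and there are at most $(n+1)^{r^2}$ overlaps. So for any set $\cal R$ of overlaps,
\begin{equation}\label{count}
\E_\tau\big[e^{nG}I\{\rho\in{\cal R}\}\big]\le(n+1)^{2r^2}\max_{\rho\in\cal R}e^{-n(D-G)}.
\end{equation}

\subsection{Splitting the second moment}

We return to the assumptions of Theorem \ref{t:second}. Since $c\mu\le\ln r$, inequality (\ref{G}) gives $G\le(1+3\mu)\Psi$.

Let $R_\tau$ be the expectation of $2^{-\phi_\sigma-\phi_\tau}$, given that both colorings are proper. By symmetry,
\begin{equation}\label{ratio}
\E Z^2=|\Sigma|\sum_{\tau\in\Sigma}Q^mR_\tau,\qquad \frac{\E Z^2}{Z_0^2}=\E_\tau\big[e^{nG}R_\tau w^{-2}\big].
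\end{equation}
Let $\nu$ give mass $(1+\xi)m/(Qn^k)$ to every tuple that is monochromatic in neither coloring, and mass 0 to the other tuples. By (\ref{xi}), the Poisson process with intensity $\nu$ has at least $m$ points with probability $1-o(1)$. The weight can only increase when edges are added. Therefore, uniformly in $\tau$,
\begin{equation}\label{pois}
R_\tau\le(1+o(1))\,\E_\nu\,2^{-\phi_\sigma-\phi_\tau}.
\end{equation}
If $B$ is a block of one coloring, and a fraction $\pi$ of its tuples is monochromatic in the other, then
\begin{equation}\label{mass}
\nu(B)=(1+\xi)\,b\,(1-\mu)(1-\pi)/Q .
\end{equation}

We call $\tau$ \emph{central} if $D<\mu^{0.9}$, \emph{close} if every row $x$ of $\rho$ has $t(x)<\mu^{1/4}$, and \emph{intermediate} otherwise.

\subsection{First part: central colorings}

For central $\tau$, Pinsker's inequality gives $\rho_{ij}=r^{-1}(1+\tO(\mu^{0.45}))$, so $Q=(1-\mu)^2+\tO(\mu^{2.45})$. For the block $B^\sigma_{v,j}$ we have
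$$
\pi=\rho_{j,\tau(v)}^{k-1}=\mu+\tO(\mu^{1.45}),
$$
and similarly for the blocks of $\tau$. By (\ref{mass}), every block has mass $b+\tO(\xi)$.

A tuple of $B=B^\sigma_{v,j}$ can lie in a block of $\tau$ only if at least $k-2$ of its entries other than $v$ have the same $\tau$-color. The fraction of such tuples is at most $k\sum_l\rho_{jl}^{k-2}=\tO(\mu)$. Summing over the blocks $B'$ of $\tau$, we get $\sum_{B'}\nu(B\cap B')=\tO(\mu)$. It follows that $e^{-\nu(B\cup B')}=\tO(\mu^2)$ for each $B'$.

Apply Lemma \ref{l:cor} with $\theta=1/2$ to all $2n(r-1)$ blocks. With (\ref{pois}) this gives
$$
R_\tau\le(1+o(1))\,w^2e^{\tO(n\mu\xi+n\mu^3)}\le(1+o(1))\,w^2e^{\tO({\cal E})}.
$$

Lemma \ref{l:rows}(a) with $y=(1+1/k)/r$ shows that $G\le\tO(\mu)D\le D/2$. By (\ref{count}), central overlaps with $nD\ge6r^2\ln(n+1)$ contribute $o(1)$ to $\E_\tau e^{nG}$. For the other central overlaps, $nG\le\tO(\mu\ln n)$. Thus central colorings contribute at most $(1+o(1))e^{\tO({\cal E})}$ to $\E Z^2/Z_0^2$.

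\subsection{Second part: intermediate colorings}

We claim that $D-G\ge\mu^{0.9}/2$ for intermediate $\tau$. If all rows have $t(x)\ge0.1$, then $G\le D/2$ by Lemma \ref{l:rows}(b), and the claim follows.

Otherwise some row satisfies $D(x)-\Psi(x)\ge\mu^{1/4}$. This is Lemma \ref{l:rows}(c) if there is a row with $\mu^{1/4}\le t(x)\le0.1$. If there is none, then one row has $t<\mu^{1/4}$ and another row $x$ has $t(x)>0.1$. Column sums equal 1, so $x$ has an entry below $\mu^{1/4}\le1/(2r)$. Then $D(x)\ge1/(2r^2)$, and Lemma \ref{l:rows}(b) gives $D(x)-\Psi(x)\ge3/(8r^2)\ge\mu^{1/4}$.

Using parts (b) and (d) for the remaining rows, we obtain
$$
D-G\ge\mu^{1/4}/r-\tO(\mu^{1/2})-3\mu\ln r\ge\mu^{0.9},
$$
and the claim is proved.

Now $R_\tau\le1$ and $w^{-2}=e^{\tO(n\mu)}$. By (\ref{count}) and (\ref{small}), intermediate colorings contribute at most
$$
\exp\big(-n\mu^{0.9}/2+\tO(n\mu+\ln n)\big)=o(1)
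$$
to $\E Z^2/Z_0^2$.

\subsection{Third part: close colorings}

Permuting the colors of $\tau$ changes neither $Q$ nor $R_\tau$. At the cost of a factor $r!$ we may therefore assume that $\rho_{ii}=1-t_i$ with $t_i<\mu^{1/4}$ for all $i$. Let
$$
U=\{v:\ \sigma(v)\ne\tau(v)\},\qquad u=|U|=s\sum_it_i .
$$
Every color class of either coloring meets $U$ in fewer than $\mu^{1/4}s$ vertices. Since
$$
\sum_j\rho_{ij}^k\le(1-t_i)^k+t_i^k\le1-kt_i\big(1-\tO(\mu^{1/4})\big),
$$
we have $Q\le1-\mu-(k\mu u/n)(1-\tO(\mu^{1/4}))$. Consequently,
\begin{equation}\label{Qclose}
Q^m\le(1-\mu)^m\Big(e^{-b}\big(1+\tO(\mu^{1/4})\big)\Big)^u .
\end{equation}

To estimate $R_\tau$, we pair blocks of $\sigma$ with blocks of $\tau$:
$$
S_{v,j}=B^\sigma_{v,j}\cup B^\tau_{v,j}\quad(v\notin U,\ j\ne\sigma(v)),\qquad
S_v=B^\sigma_{v,\tau(v)}\cup B^\tau_{v,\sigma(v)}\quad(v\in U).
$$
No block is used twice. So no tuple lies in three of these sets, and
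$$
2^{-\phi_\sigma-\phi_\tau}\le\prod_S\Big(1-\frac34I\{S\text{ is vacant}\}\Big).
$$

In any block with distinguished vertex $v$, at most a fraction $k\mu^{1/4}$ of the tuples have an entry other than $v$ in $U$. Call the other tuples \emph{ordinary}. If $v\notin U$, then $B^\sigma_{v,j}$ and $B^\tau_{v,j}$ have the same ordinary tuples, and these are monochromatic in neither coloring. If $v\in U$, then each ordinary tuple of the two blocks forming $S_v$ is monochromatic in one of the colorings. Hence
$$
\nu(S_{v,j})=b+\tO(\mu^{1/4}),\qquad \nu(B^\tau_{v,j}\setminus B^\sigma_{v,j})=\tO(\mu^{1/4}),\qquad \nu(S_v)=\tO(\mu^{1/4}).
$$

We next bound the sum in Lemma \ref{l:cor}. Pairs involving a set $S_v$ contribute at most $\sum_{v\in U}\nu(S_v)=\tO(u\mu^{1/4})$. A tuple lying in two sets of the first kind belongs to some difference $B^\tau_{v,j}\setminus B^\sigma_{v,j}$. These differences have total mass $\tO(n\mu^{1/4})$, and each such pair carries a factor $e^{-\nu(S\cup S')}=\tO(\mu)$. So these pairs contribute $\tO(n\mu^{5/4})$.

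We also have $1-\frac34e^{-\nu(S_v)}=\frac14(1+\tO(\mu^{1/4}))$ and $u\le n\mu^{1/4}$. Lemma \ref{l:cor} with $\theta=3/4$ and (\ref{pois}) now give
\begin{equation}\label{Rclose}
R_\tau\le2\exp\Big(-\frac34n(r-1)e^{-b}+\tO(n\mu^{5/4})\Big)\Big(\frac{1+\tO(\mu^{1/4})}4\Big)^u .
\end{equation}

There are at most $\binom nu(r-1)^u$ colorings $\tau$ with $|U|=u$. Multiply (\ref{Qclose}) by (\ref{Rclose}) and sum over $u$ by the binomial formula. The result is
$$
\sum_{\tau\text{ close}}Q^mR_\tau\le2\,r!\,(1-\mu)^m\exp\Big(\Big(-\frac34+\frac14\Big)n(r-1)e^{-b}+\tO(n\mu^{5/4})\Big).
$$
By (\ref{z0}), close colorings contribute at most $2\,r!\,Z_0\,e^{\tO(n\mu^{5/4})}$ to $\E Z^2$. This is $o(Z_0^2)$, because $\ln Z_0\ge n\mu\eta/5$.

\subsection{The completion of the proof of Theorem \ref{t:second}}

The three parts together give $\E Z^2\le(1+o(1))Z_0^2e^{\tO({\cal E})}$. Combining this with Claim \ref{c:first} and the inequality $\Prb(Z>0)\ge(\E Z)^2/\E Z^2$ proves the theorem. \hfill$\Box$

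\section{Proof of Theorem \ref{t:del}}

In this section hypergraphs may have repeated edges and edges of any size from 2 to $k$. We write $|F|$ for the number of edges, and $F+A$ for the result of adding the edges of $A$ to $F$.

\subsection{Rigid classes}

A coloring of $F$ is \emph{optimal} if it has $\kappa(F)$ monochromatic edges. Two vertices lie in the same \emph{rigid class} if they have equal colors in every optimal coloring. Adding an edge increases $\kappa$, necessarily by 1, exactly when the edge lies inside a rigid class.

Fix an integer $j\ge0$. Let $q^j_l(F)$ be the probability that $\kappa(F)=j<\kappa(F+e)$, where $e$ is a uniform $l$-subset of the vertex set. Suppose that $F$ has $n'\ge n/2$ vertices and $\kappa(F)=j$. Then $q_l^j(F)$ is the sum, over the rigid classes, of
$$
y_l=\prod_{i=0}^{l-1}\frac{(a-i)_+}{n'-i},
$$
where $a$ is the size of the class. The factors are nonincreasing in $i$, so $y_k\le y_2^{k/2}$. Hence
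\begin{equation}\label{qk}
q^j_k\le(q^j_2)^{k/2}.
\end{equation}

Put $x=(20d)^{-1/(k-3)}$. For large $n$ we have $xn'\ge2k$. If $a\le xn'$, then $y_{k-1}\le x^{k-3}y_2$. If $a>xn'$, then $y_k\ge xy_{k-1}/2$. Therefore
\begin{equation}\label{qsplit}
q^j_{k-1}\le\frac{q^j_2}{20d}+\frac2x\,q^j_k .
\end{equation}

Let $L=\lceil\log_2M\rceil$, so that $kL\le n/2$. Take $X\subseteq[n]$ with $|X|\ge n-L$, and a fixed hypergraph $A$ on $X$. Edges of the induced hypergraph $H_t[X]$ arrive at total rate at least $1/2$. The process $\kappa(H_t[X]+A)$ jumps from $j$ to $j+1$ at most once, so
\begin{equation}\label{flux}
\int_0^M\E\,q_k^j(H_t[X]+A)\,dt\le2 .
\end{equation}

\subsection{The effect of a random pair}

The next lemma is an analogue of (\ref{flux}) for edges of size 2. Put
$$
T(X,A)=\int_0^M\E\,q_2^j(H_t[X]+A)\,dt,\qquad K=10k\,d^{1+1/(k-3)} .
$$

\begin{lemma}\label{l:pairs}
For every $j\ge0$ and every $A$, we have $T([n],A)\le K(1+|A|)^2$.
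\end{lemma}

\begin{proof}
For $0\le i\le L$, let $a_i$ be the supremum of $T(X,A)/(d+|A|)^2$ over all $X$ of size $n-i$ and all $A$ on $X$. Clearly $a_L\le M/d^2$. We bound $a_i$ in terms of $a_{i+1}$.

Let $|X|=n-i$ with $i<L$, and put $F_t=H_t[X]+A$. Then $T(X,A)$ is the average, over pairs $\{u,v\}\subseteq X$, of
\begin{equation}\label{onepair}
\int_0^M\Prb\big(\kappa(F_t)=j<\kappa(F_t+\{u,v\})\big)\,dt .
\end{equation}
The pairs with both vertices covered by $A$ contribute at most $M(2k|A|/n)^2\le4k|A|^2/d$ to this average. Here we used $d^2\le n$.

Consider a pair in which $v$ is not covered by $A$. Put $X'=X\setminus\{v\}$ and $F'_t=H_t[X']+A$. Remove $v$ from each edge of $H_M[X]$ that contains it. We get independent uniform $(k-1)$-subsets $f_1,\dots,f_Y$ of $X'$. Their number $Y$ is Poisson with mean at most $d$, and they are independent of $F'_t$.

Take an optimal coloring of $F'_t+f_1+\dots+f_Y$, and give $v$ a color different from that of $u$. An edge through $v$ can be monochromatic only if the corresponding set $f_l$ is. Thus $\kappa(F_t+\{u,v\})\le\kappa(F'_t+f_1+\dots+f_Y)$, and the event in (\ref{onepair}) implies
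$$
\kappa(F'_t)\le j<\kappa(F'_t+f_1+\dots+f_Y).
$$
When the sets $f_l$ are added one at a time, one of them must raise $\kappa$ from $j$ to $j+1$. By (\ref{qsplit}) and (\ref{flux}), the integral (\ref{onepair}) is at most
\begin{multline*}
\sum_{l\ge0}\Prb(Y>l)\int_0^M\E\,q^j_{k-1}(F'_t+f_1+\dots+f_l)\,dt\\
\le\sum_{l\ge0}\Prb(Y>l)\Big(\frac{a_{i+1}(d+|A|+l)^2}{20d}+\frac4x\Big).
\end{multline*}
We may assume here that $Y\sim\Po(d)$. Then $\sum_l\Prb(Y>l)=d$, and
$$
\sum_{l\ge0}\Prb(Y>l)(d+|A|+l)^2\le\E\big[Y(d+|A|+Y)^2\big]=d\big((2d+|A|+1)^2+d\big).
$$
The last expression is at most $10d(d+|A|)^2$. Dividing all our estimates by $(d+|A|)^2$, we arrive at
$$
a_i\le\frac{4k+4/x}{d}+\frac{a_{i+1}}2 .
$$
Since $2^L\ge M$, iteration gives $a_0\le(8k+8/x+1)/d$. Finally $1/x\le2d^{1/(k-3)}$, so $a_0\le K/d^2$. The lemma follows because $d\ge1$.
\end{proof}

\subsection{The completion of the proof of Theorem \ref{t:del}}

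Fix $1\le j\le J$. Put $N=\lceil k(M/j)^{2/(k-2)}\rceil$, and let $A$ consist of $N$ independent uniform pairs of vertices. Adding the pairs one at a time and applying Lemma \ref{l:pairs}, we get
\begin{equation}\label{raised}
\int_0^M\Prb\big(\kappa(H_t)=j<\kappa(H_t+A)\big)\,dt\le KN^3 .
\end{equation}

It remains to treat the event $\kappa(H_t)=\kappa(H_t+A)=j$. Call an edge $e$ of $H_t$ \emph{missed} if $\kappa(H_t-e)=j-1$, $\kappa(H_t)=j$, and no pair of $A$ lies in a rigid class of $H_t-e$.

On this event, some optimal coloring of $H_t$ gives different colors to the two vertices of each pair of $A$. For each of its $j$ monochromatic edges $e$, the same coloring is optimal for $H_t-e$. So there are at least $j$ missed edges.

Write $q_l=q_l^{j-1}(H_t)$. By the Mecke formula for Poisson processes, the expected number of missed edges is $t\,\E[q_k(1-q_2)^N]$. By (\ref{qk}),
$$
q_k(1-q_2)^N\le q_2\cdot\max_{z\ge0}z^{k/2-1}e^{-Nz}\le q_2\,(k/N)^{k/2-1}\le q_2\,j/M .
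$$
Markov's inequality and Lemma \ref{l:pairs}, used at level $j-1$, give
$$
\int_0^M\Prb\big(\kappa(H_t)=\kappa(H_t+A)=j\big)\,dt\le\int_0^M\E\,q_2\,dt\le K .
$$
Together with (\ref{raised}) this yields
$$
\int_0^M\Prb\big(\kappa(H_t)=j\big)\,dt\le2KN^3\le16k^3K(M/j)^{6/(k-2)} .
$$
We now sum over $j$, using $\sum_{j\le J}j^{-\beta}\le2J^{1-\beta}$ for $\beta=6/(k-2)\le1/2$. This gives the bound of the theorem. \hfill$\Box$

\section{Proof of Theorem \ref{t:all}}

By adding or deleting vertices we may assume that $n=rs$ with $s\ge k$.

\subsection{The upper bound}

An $r$-colorable hypergraph has a proper partition into exactly $r$ nonempty classes. There are at most $r^n/r!\le e^rr^{r(s-1)}$ such partitions. By convexity, each is proper with probability at most $\exp(-\lambda r\binom sk)$. For $\lambda\ge(1+\eps)\Lambda(s)$ the union bound gives $(e\,r^{-\eps(s-1)})^r$. This tends to 0, since $(s-1)\ln r\ge(k-1)\ln r\to\infty$.

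\subsection{The lower bound}

We may assume that $\eps\le0.1$ and $\lambda=(1-\eps)\Lambda(s)$. After passing to a subsequence, one of the following three cases holds.

\medskip
\textbf{Case 1: $k\to\infty$ and $r^{k-1}\le n^{200}$.} Here $kr=n^{o(1)}$, so
$$
\lambda\binom nk=(1-\eps+o(1))\,nr^{k-1}\ln r .
$$
If $r^{k-1}\le\sqrt n$, we apply Theorem \ref{t:main}, noting that $p\le\lambda$. Otherwise put $m=\lfloor(1-\eps/2)nr^{k-1}\ln r\rfloor$. By the couplings of \S\ref{s:aux}, it suffices to show that $\Gamma_m$ is w.h.p. $r$-colorable.

Let $X$ count its balanced proper colorings. In the notation of \S\ref{s:over}, with $c=m/n$, we have $\E X^2/(\E X)^2=\E_\tau e^{nG}$. Lemma \ref{l:rows}(b),(d) give $\Psi\le(1+o(1))D$. So (\ref{G}) implies $G\le(1-\eps/4)D$.

By (\ref{count}), the overlaps with $nD\ge12\eps^{-1}r^2\ln(n+1)$ contribute $o(1)$. For the other overlaps $D\le n^{-1+o(1)}$, and Pinsker's inequality gives $\rho_{ij}\le(1+1/k)/r$. Lemma \ref{l:rows}(a) then yields $nG\le\mu\,n^{o(1)}=o(1)$. Thus $\E X^2=(1+o(1))(\E X)^2$, and $X>0$ w.h.p.

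\medskip
\textbf{Case 2: $k\to\infty$ and $r^{k-1}\ge n^{200}$.} Now let $X$ count the balanced proper colorings of $H(n,k,p)$ itself. Call the sets $C_{ij}=\sigma^{-1}(i)\cap\tau^{-1}(j)$ \emph{cells}. Then
$$
\frac{\E X^2}{(\E X)^2}=\E_\tau\exp\Big(\lambda\sum_{i,j}\binom{|C_{ij}|}k\Big),\qquad \lambda\binom ak\le(1-\eps)\,a\,(a/s)^{k-1}\ln r\quad(a\le s).
$$
Put $a_0=\max(k,sr^{-0.01})$. The cells of size less than $a_0$ add at most $n\mu^{0.01}\ln r=o(1)$ to the exponent.

For a vertex set $W$ with $|W|\ge a_0$, the probability that $\tau$ takes prescribed values on $W$ is at most
$$
\min\big\{(e/r)^{|W|},\ (n+1)^rr^{-|W|}\big\}\le r^{-(1-\eps/4)|W|}.
$$
The first bound follows from $n(n-1)\cdots(n-|W|+1)\ge(n/e)^{|W|}$, and it suffices when $r\ge e^{4/\eps}$. The second follows from the lower bound on $|\Sigma|$. It suffices for smaller $r$, where $|W|$ is linear in $n$.

Sum over all possible choices of the cells of size at least $a_0$, and let $W$ be their union. We obtain
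\begin{equation}\label{cells}
\frac{\E X^2}{(\E X)^2}\le(1+o(1))\Big(1+\sum_{a_0\le a\le s}\binom sa r^{-a\theta(a)}\Big)^{r^2},
\end{equation}
where
$$
\theta(a)=1-\frac\eps4-(1-\eps)\Big(\frac as\Big)^{k-1}\ge\frac{3\eps}4 .
$$

We show that each summand is at most $r^{-\eps a/2}$. Write $z=a/s\ge r^{-0.01}$, and recall that $\binom sa\le e^{sh(z)}$. Choose $z_1=z_1(\eps)<1$ such that $h(z)\le\frac\eps4z\ln2$ on $[z_1,1]$. For $z\ge z_1$ the bound is immediate.

For $z<z_1$ we have $\theta(a)\ge0.9$, since $k\to\infty$. So it is enough to check that $h(z)\le\frac12z\ln r$. If $\ln r\ge4$, this follows from $h(z)\le z\ln(e/z)$. If $\ln r<4$, then $z>0.96$ and $h(z)<0.17$, which also suffices.

Finally, $r^2\sum_{a\ge k}r^{-\eps a/2}\to0$. So the right-hand side of (\ref{cells}) tends to 1, and $X>0$ w.h.p.

\medskip
\textbf{Case 3: $k$ is constant and $r\to\infty$.} Suppose first that $s$ is constant. By the theorem of Johansson, Kahn and Vu \cite{JKV}, if $\gamma>0$ is fixed and $q\ge n^{\gamma-(s-1)/\binom sk}$, then w.h.p. the vertices of $H(n,k,q)$ can be partitioned into $s$-sets spanning complete hypergraphs. We apply this to the complement of $H(n,k,p)$, for which $q=e^{-\lambda}=r^{-(1-\eps)(s-1)/\binom sk}$.

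Suppose next that $s\to\infty$ and $\lambda\to0$. Theorem \ref{t:ks} applies with $d\sim(1-\eps)k(k-1)r^{k-1}\ln r$. It gives $\chi\sim(1-\eps)^{1/(k-1)}r$ w.h.p., and hence $\chi<r$.

Suppose finally that $s\to\infty$ and $\lambda$ is bounded away from zero. Then $s=O(\ln r)$ and $a_0=k$. The cells of size less than $a_0$ contribute nothing, so (\ref{cells}) remains valid. Moreover, $\binom sa\le s^a=r^{o(a)}$. The summands with $a\le s/10$ are at most $r^{-0.9a}$, and the others are at most $r^{-\eps a/2}$. As $k\ge3$ and $s\to\infty$, their sum is $o(r^{-2})$. Again $X>0$ w.h.p., and Theorem \ref{t:all} is established. \hfill$\Box$

\end{document}
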